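\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title[The forced Kepler problem: a short existence proof]
{A short existence proof for periodic solutions\\ of the planar forced Kepler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kepler problem; periodic solutions; collisions; Levi-Civita regularization.}
\subjclass[2020]{34C25, 70F05, 70F16}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Boscaggin, Dambrosio and Papini: if $U(t,x)$ is of class $\mathcal{C}^1$, $T$-periodic in $t$ and $\mathcal{O}(|x|^\alpha)$ at infinity with $\alpha<2$, then the equation
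$$
\ddot x=-\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\RR^2,
$$
has a generalized $T$-periodic solution. We write $x=z^2$, replace $|z|^2$ by $|z|^2+\eps$ in both the kinetic and the Newtonian term of the action, minimize, and let $\eps\to0^+$. The only tools are the direct method for a nonsingular Lagrangian and the Arzel\`a--Ascoli theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This note concerns $T$-periodic solutions of the forced Kepler problem
\begin{equation}\label{eq-main}
\ddot x=-\frac{x}{|x|^3}+\nabla_xU(t,x),\qquad x\in\RR^2,
\end{equation}
where the external potential $U$ has period $T>0$ in time. The model case is $U(t,x)=\langle p(t),x\rangle$, that is,
\begin{equation}\label{eq-forced}
\ddot x=-\frac{x}{|x|^3}+p(t),\qquad x\in\RR^2.
\end{equation}

The main obstacle to a variational treatment is that a path can reach $x=0$ with finite action. Collisions can be excluded under suitable symmetry conditions on $U$, see \cite{AmbCot89,SerTer94}. To treat general small perturbations, Boscaggin, Ortega and Zhao \cite{BOZ} chose instead to admit those collisions which are compatible with the Levi-Civita regularization \cite{LC}. Their definition is the following.

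\begin{definition}\label{def-gen}
A continuous $T$-periodic function $x:\RR\to\RR^2$ is a \emph{generalized $T$-periodic solution} of \eqref{eq-main} if:
\begin{itemize}
\item[(i)] its zero set $E_x=x^{-1}(0)$ is discrete;
\item[(ii)] on $\RR\setminus E_x$, it is of class $\mathcal{C}^2$ and solves \eqref{eq-main};
\item[(iii)] the direction $x/|x|$ and the energy $\frac12|\dot x|^2-1/|x|$ have finite two-sided limits at each point of $E_x$.
\end{itemize}
\end{definition}

Boscaggin, Dambrosio and Papini \cite{BDP} proved that such a solution exists whenever $U\in\mathcal{C}^1$ and $|U(t,x)|\le C(1+|x|^\alpha)$ with $\alpha\in(0,2)$. They minimize the singular action and then study the collisions of the minimizer. This second step requires inner variations, the virial identity, Sperling's asymptotic estimates \cite{Spe69}, a blow-up, and an action estimate for the direct and indirect Keplerian arcs \cite{FGN}.

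A second approach is due to Barutello, Ortega and Verzini \cite{BOV}, who found infinitely many generalized $T$-periodic solutions of \eqref{eq-forced}. They build the Levi-Civita change of time into the action, which thereby becomes nonlocal. The correspondence between critical points and generalized solutions was extended to general smooth potentials and to magnetic fields in \cite{Fra,FraWeb}. Here the work lies in deriving an integro-differential Euler--Lagrange equation, reducing it on each collision-free arc to a Kepler equation with an unknown gravitational constant, and identifying these constants. Finally, for $U$ of class $\mathcal{C}^\infty$, Zhao \cite{Zhao} obtained infinitely many solutions with no growth condition, by means of local Rabinowitz Floer homology.

Our purpose is to prove the theorem of \cite{BDP} using neither a singular nor a nonlocal functional; we do not address multiplicity. The argument needs no time derivative of $U$ and no upper bound on $U$, so we state the result in the following slightly stronger form.

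\begin{theorem}\label{teo-main}
Let $U:\RR\times\RR^2\to\RR$ be $T$-periodic in $t$, with $U$ and $\nabla_xU$ continuous. Assume that there are $C>0$ and $\alpha\in(0,2)$ such that
\begin{equation}\label{eq-growth}
U(t,x)\ge-C(1+|x|^\alpha),\qquad\forall\,(t,x)\in\RR\times\RR^2.
\end{equation}
Then \eqref{eq-main} has a generalized $T$-periodic solution.
\end{theorem}

In particular, the theorem applies to \eqref{eq-forced} for every continuous $T$-periodic $p$.

The idea is as follows. Identifying $\RR^2$ with $\CC$ and putting $x=z^2$, with no change of time, the Lagrangian of \eqref{eq-main} becomes $2|z|^2|\dot z|^2+|z|^{-2}+U(t,z^2)$. We replace it by
\begin{equation}\label{eq-lagr}
2(|z|^2+\eps)|\dot z|^2+\frac{1}{|z|^2+\eps}+U(t,z^2),\qquad\eps>0.
\end{equation}
This Lagrangian is neither singular nor degenerate, and in Section \ref{sec2} we minimize its action in the standard way. Since the same quantity $|z|^2+\eps$ occurs in the first two terms, one change of time removes every denominator from the equations of motion. In Section \ref{sec3} we use this fact to let $\eps\to0^+$ on the whole real line, collisions included.

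Several ingredients come from earlier work. The use of antiperiodic functions $z$ is taken from \cite{BOV}; it plays the role of the winding constraint of \cite{Gor77,BDP}. The return to the variable $x$ in Section \ref{sec32} is the classical Levi-Civita computation, in the form given in \cite[Section 4.1]{BOZ}, and we include it in full. Approximating a singular action and passing to the limit is a familiar strategy \cite{BahRab89}, and smoothing of the potential alone is studied in \cite{BFG}. For $U=0$, \eqref{eq-lagr} is, up to scaling and an additive constant, the Darboux III oscillator from the theory of superintegrable systems \cite{BEHRR}. We are not aware of an earlier use of \eqref{eq-lagr} to construct solutions of \eqref{eq-main}.

\section{Minimizing a smoothed action functional}\label{sec2}

In this section we find minimizers for \eqref{eq-lagr}, with a bound independent of $\eps$, and write down their equations of motion.

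We regard $F=\nabla_xU$ as a complex-valued function. The Euclidean product is $\langle a,b\rangle=\operatorname{Re}(a\bar b)$, so that $\langle a,bc\rangle=\langle\bar ba,c\rangle$. Consider the Hilbert space
$$
\mathcal{Z}=\left\{z\in H^1_{\mathrm{loc}}(\RR;\CC):\ z(t+T)=-z(t)\ \ \forall\,t\in\RR\right\},
$$
with the norm of $H^1(0,T)$. For $\eps\in(0,1]$ and $z\in\mathcal{Z}$, write $\rho=|z|^2+\eps$ and define
$$
K_\eps(z)=\int_0^T\left(2\rho|\dot z|^2+\frac1\rho\right)dt,\qquad
A_\eps(z)=K_\eps(z)+\int_0^TU(t,z^2)\,dt.
$$
Both integrands are $T$-periodic. Coercivity comes from the next inequality.

\begin{proposition}\label{prop-poincare}
For every $\eps\in(0,1]$ and $z\in\mathcal{Z}$,
\begin{equation}\label{eq-poincare}
\|z\|_\infty^2\le\int_0^T|z||\dot z|\,dt\le\left(\frac T2\,K_\eps(z)\right)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
The function $y=|z|z$ belongs to $\mathcal{Z}$ and $|\dot y|\le2|z||\dot z|$ almost everywhere. Hence, for every $t$,
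$$
2|z(t)|^2=|y(t+T)-y(t)|\le2\int_0^T|z||\dot z|.
$$
The second inequality follows from Cauchy--Schwarz and $|z|^2\le\rho$.
\end{proof}

By \eqref{eq-growth}, there is $C'>0$ such that $U(t,x)\ge-|x|^2/T^2-C'$ for all $(t,x)$. Thus \eqref{eq-poincare} gives
\begin{equation}\label{eq-coercive}
A_\eps(z)\ge K_\eps(z)-\frac{\|z\|_\infty^4}{T}-C'T\ge\frac12K_\eps(z)-C'T,\qquad\forall\,z\in\mathcal{Z}.
\end{equation}

\begin{theorem}\label{teo-min}
There is $M>0$ such that, for every $\eps\in(0,1]$, the functional $A_\eps$ has a minimizer $z_\eps$ in $\mathcal{Z}$, and $K_\eps(z_\eps)\le M$.
\end{theorem}

\begin{proof}
Fix $\eps$ and let $(z_n)$ be a minimizing sequence. By \eqref{eq-coercive}, $K_\eps(z_n)$ is bounded. From \eqref{eq-poincare} and $2\eps\int_0^T|\dot z_n|^2\le K_\eps(z_n)$, the sequence is bounded in $\mathcal{Z}$. Up to a subsequence, it converges weakly and uniformly to some $z\in\mathcal{Z}$. Then $(|z_n|^2+\eps)^{1/2}\dot z_n$ converges weakly in $L^2(0,T)$ to $(|z|^2+\eps)^{1/2}\dot z$, and the terms without derivatives converge uniformly. So $A_\eps(z)\le\liminf A_\eps(z_n)$, and $z_\eps=z$ is a minimizer.

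Comparison with the function $e^{i\pi t/T}\in\mathcal{Z}$ yields
$$
A_\eps(z_\eps)\le\frac{4\pi^2}{T}+T+\int_0^TU(t,e^{2\pi it/T})\,dt.
$$
The right-hand side does not depend on $\eps$, so \eqref{eq-coercive} provides $M$.
\end{proof}

To the minimizer we associate a momentum $w_\eps$ and an energy $h_\eps$, by setting
$$
\rho_\eps=|z_\eps|^2+\eps,\qquad w_\eps=2\rho_\eps\dot z_\eps,\qquad
h_\eps=2\rho_\eps|\dot z_\eps|^2-\frac1{\rho_\eps}.
$$
It follows directly from these definitions that
\begin{equation}\label{eq-relation}
\tfrac12|w_\eps|^2=1+\rho_\eps h_\eps.
\end{equation}

\begin{proposition}\label{prop-EL}
The functions $z_\eps,w_\eps,h_\eps$ are of class $\mathcal{C}^1$ on $\RR$ and, omitting the index $\eps$,
\begin{equation}\label{eq-EL}
\rho\dot z=\tfrac12w,\qquad
\rho\dot w=hz+\rho\,\bar zF(t,z^2),\qquad
\rho\dot h=\langle F(t,z^2),zw\rangle.
\end{equation}
\end{proposition}

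\begin{proof}
The first equation is the definition of $w$. Let $J$ be any open interval of length $T$, and extend $\varphi\in\mathcal{C}^\infty_c(J;\CC)$ to an element of $\mathcal{Z}$. For $|\lambda|\le1$, the $\lambda$-derivative of the integrand of $A_\eps(z+\lambda\varphi)$ is bounded by a constant times $1+|\dot z|^2$. We may therefore differentiate under the integral sign:
$$
0=\frac12\,\frac{d}{d\lambda}A_\eps(z+\lambda\varphi)\Big|_{\lambda=0}
=\int_J\left(\langle w,\dot\varphi\rangle+\Big\langle\frac h\rho\,z+\bar zF(t,z^2),\varphi\Big\rangle\right)dt.
$$
As $J$ is arbitrary, $\dot w=hz/\rho+\bar zF(t,z^2)$ in the sense of distributions on $\RR$. The right-hand side is locally integrable, so $w$ is continuous. Then $z\in\mathcal{C}^1$, the right-hand side is continuous, and $w\in\mathcal{C}^1$. By \eqref{eq-relation}, also $h\in\mathcal{C}^1$. Differentiating \eqref{eq-relation} and using $\dot\rho=\langle z,w\rangle/\rho$, we get
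\[
\rho\dot h=\langle w,\dot w\rangle-h\dot\rho=\langle w,\bar zF(t,z^2)\rangle=\langle F(t,z^2),zw\rangle.\qedhere
\]
\end{proof}

\section{Removing the smoothing}\label{sec3}

We now let $\eps\to0^+$ and check that the limit satisfies Definition \ref{def-gen}.

\subsection{The energy bound and the passage to the limit}

The only further estimate we need is the following.

\begin{lemma}\label{lem-bounds}
The functions $z_\eps,w_\eps,h_\eps$ are bounded on $\RR$, uniformly in $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Let $R=(TM/2)^{1/2}$ and let $L$ be the maximum of $|F(t,x)|$ for $t\in\RR$ and $|x|\le R$. By \eqref{eq-poincare}, $|z_\eps|^2\le R$. The definition of $h_\eps$, the last equation in \eqref{eq-EL} and \eqref{eq-poincare} give
$$
\int_0^T|h_\eps|\,dt\le K_\eps(z_\eps)\le M,\qquad
\int_0^T|\dot h_\eps|\,dt\le2L\int_0^T|z_\eps||\dot z_\eps|\,dt\le2LR.
$$
Since $h_\eps$ is $T$-periodic, $|h_\eps|\le M/T+2LR$ on $\RR$. The bound on $w_\eps$ follows from \eqref{eq-relation}.
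\end{proof}

Next we change time. The map $t\mapsto s=\int_0^t d\xi/\rho_\eps(\xi)$ is an increasing diffeomorphism of $\RR$. Let $\tau_\eps$ be its inverse, and set
$$
(Z_\eps,W_\eps,H_\eps)=(z_\eps,w_\eps,h_\eps)\circ\tau_\eps,\qquad
S_\eps=\int_0^T\frac{dt}{\rho_\eps}\in(0,M].
$$
A prime will denote $d/ds=\rho_\eps\,d/dt$. By \eqref{eq-EL}, $(Z_\eps,W_\eps,H_\eps,\tau_\eps)$ solves the system
\begin{equation}\label{eq-system}
\begin{aligned}
Z'&=\tfrac12W,&\qquad W'&=HZ+(|Z|^2+\eps)\,\bar ZF(\tau,Z^2),\\
\tau'&=|Z|^2+\eps,&\qquad H'&=\langle F(\tau,Z^2),ZW\rangle.
\end{aligned}
\end{equation}
It also satisfies
\begin{equation}\label{eq-constraint}
\tfrac12|W|^2=1+(|Z|^2+\eps)H
\end{equation}
and, with $S=S_\eps$,
\begin{equation}\label{eq-period}
\tau(s+S)=\tau(s)+T,\qquad Z(s+S)=-Z(s),\qquad\forall\,s\in\RR.
\end{equation}
None of these relations is singular at $\eps=0$.

\begin{proposition}\label{prop-limit}
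There exist $S>0$ and $\mathcal{C}^1$ functions $Z,W:\RR\to\CC$ and $H,\tau:\RR\to\RR$ satisfying \eqref{eq-system}, \eqref{eq-constraint} and \eqref{eq-period} with $\eps=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-bounds} and \eqref{eq-system}, the derivatives of $Z_\eps,W_\eps,H_\eps,\tau_\eps$ are bounded on $\RR$, uniformly in $\eps$. The values of these functions at $s=0$ are bounded too, since $\tau_\eps(0)=0$. By the Arzel\`a--Ascoli theorem, they converge locally uniformly along some sequence $\eps_n\to0^+$, and we may assume that $S_{\eps_n}\to S\in[0,M]$. Since $F$ is continuous, we can pass to the limit in the integral form of \eqref{eq-system}, so the limit is a $\mathcal{C}^1$ solution for $\eps=0$. The identities \eqref{eq-constraint} and \eqref{eq-period} pass to the limit as well. Finally, $\tau(S)=\tau(0)+T$ excludes $S=0$.
\end{proof}

\subsection{The limit solution and its collisions}\label{sec32}

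It remains to return to the original variables.

\begin{proof}[Proof of Theorem \ref{teo-main}]
Take $S,Z,W,H,\tau$ from Proposition \ref{prop-limit}. If $Z(s_0)=0$, then \eqref{eq-constraint} gives $|W(s_0)|^2=2$, so that $Z'(s_0)\ne0$. Thus the zeros of $Z$ are isolated. Since $\tau'=|Z|^2$, the function $\tau$ is strictly increasing, and by \eqref{eq-period} it is a homeomorphism of $\RR$. Define $x:\RR\to\CC$ by
$$
x(\tau(s))=Z(s)^2,\qquad s\in\RR.
$$
Then $x$ is continuous, and it is $T$-periodic by \eqref{eq-period}. The set $E_x=\tau(Z^{-1}(0))$ is discrete, which is condition (i).

On $\RR\setminus E_x$ the inverse of $t=\tau(s)$ is of class $\mathcal{C}^1$, and $d/dt=|Z|^{-2}\,d/ds$. Hence
$$
\dot x=\frac{ZW}{|Z|^2}=\frac{W}{\bar Z}.
$$
This is again a $\mathcal{C}^1$ function of $t$. From \eqref{eq-system} and \eqref{eq-constraint},
$$
\begin{aligned}
\ddot x=\frac1{|Z|^2}\left(\frac{W'}{\bar Z}-\frac{|W|^2}{2\bar Z^2}\right)
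&=F(t,x)+\frac{H|Z|^2-\frac12|W|^2}{|Z|^2\bar Z^2}\\
&=F(t,x)-\frac{Z^2}{|Z|^6}=F(t,x)-\frac{x}{|x|^3},
\end{aligned}
$$
which proves (ii).

Finally, let $t_0=\tau(s_0)\in E_x$. As $t\to t_0$ from either side, we have $s\to s_0$, and \eqref{eq-constraint} gives
$$
\frac12|\dot x(t)|^2-\frac1{|x(t)|}=\frac{\frac12|W(s)|^2-1}{|Z(s)|^2}=H(s)\longrightarrow H(s_0).
$$
Moreover, $q(s)=Z(s)/(s-s_0)$ tends to $Z'(s_0)\ne0$, so that
$$
\frac{x(t)}{|x(t)|}=\frac{q(s)^2}{|q(s)|^2}\longrightarrow\frac{Z'(s_0)^2}{|Z'(s_0)|^2}.
$$
This proves (iii), and $x$ is a generalized $T$-periodic solution of \eqref{eq-main}.
\end{proof}

\end{document}
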